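\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand\bQ{\mathbf{Q}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\bC{\mathbf{C}}
\newcommand\bF{\mathbf{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fix}{Fix}

\title{On open subgroups of large index in semi-simple $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a subgroup of index $N$ in $\SL_d(\bZ)$ stabilizes at most $N^{\beta+o(1)}$ lattices up to homothety, where $\beta=\lfloor d^2/4\rfloor/(d^2-1)$, and that this exponent is optimal. We find the corresponding optimal exponent for every split semi-simple $p$-adic group. This gives the true growth of the fibres in a withdrawn lemma of Budur and Zordan. We also bound the representation zeta functions of all open subgroups of a compact semi-simple $p$-adic group almost linearly in the index, to the right of the stable abscissa of convergence. The proofs show that principal congruence subgroups are the worst case for a given index.
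\end{abstract}
\maketitle

\section{Introduction}

Our first result is:

\begin{theorem}\label{thm1}
Let $d\ge 2$, let $\varepsilon>0$, and put
\[
\beta_d=\frac{\lfloor d^2/4\rfloor}{d^2-1}.
\]
There is a constant $C=C(d,\varepsilon)$ such that:
\begin{enumerate}
\item a subgroup of index $N$ in $\SL_d(\bZ)$ stabilizes at most $CN^{\beta_d+\varepsilon}$ homothety classes of lattices in $\bQ^d$;
\item an order of index $N$ in $M_d(\bZ)$ lies in at most $CN^{\beta_d+\varepsilon}$ maximal orders of $M_d(\bQ)$.
\end{enumerate}
In neither statement can $\beta_d$ be replaced by a smaller number.
\end{theorem}

For $d=2$ the maximal orders can be counted on the Bruhat--Tits tree, see Arenas-Carmona and Saavedra \cite{AS}. In higher rank, the bounds we know of have large exponents. Bou-Rabee, Kaletha and Studenmund \cite{BKS} bound the number of maximal arithmetic groups above a congruence subgroup of level $m$ by $m^{3+2\dim G}$. In \cite[Lemma 2.4]{Hid}, the number of facets fixed by a subgroup of index $N$ of a parahoric is bounded by a power of $N$ whose exponent is at least $3$. The exponents found here never exceed $1/3$.

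For a simple complex Lie algebra $\fg$, let $\theta$ be the highest root and $2\rho$ the sum of the positive roots. Define
\[
\beta(\fg)=\frac1{\dim\fg}\,\max_\lambda\frac{\langle 2\rho,\lambda\rangle}{\langle\theta,\lambda\rangle},
\]
where $\lambda$ runs over the non-zero dominant coweights. The maximum is attained at a fundamental coweight, and
\[
\beta(\fg)=\left\{
\begin{array}{ll}
\beta_d & \text{in type } A_{d-1},\\[1pt]
\max(2n-1,\,n^2/2)/(2n^2+n) & \text{in type } B_n,\ n\ge2,\\[1pt]
(n+1)/(4n+2) & \text{in type } C_n,\\[1pt]
(n-1)/(4n-2) & \text{in type } D_n,\ n\ge4,\\[1pt]
\frac5{21},\ \frac{11}{52},\ \frac8{39},\ \frac{27}{133},\ \frac{23}{124} & \text{in types } G_2,F_4,E_6,E_7,E_8.
\end{array}\right.
\]
For a semi-simple group $G$, let $\beta(G)$ be the largest of these numbers among the simple factors of $G$ over the algebraic closure. The local form of Theorem \ref{thm1} holds for all types:

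\begin{theorem}\label{thm2}
Let $G$ be a semi-simple group over a $p$-adic field $K$, let $\Gamma$ be a compact open subgroup of $G(K)$, and let $\varepsilon>0$. There is a constant $C$ such that, for every open subgroup $H\le\Gamma$, the set $\Fix(H)$ of fixed points of $H$ in $G(K)/\Gamma$ satisfies
\[
|\Fix(H)|\le C\,[\Gamma:H]^{\beta(G)+\varepsilon}.
\]
If $G$ is split, then $\beta(G)$ cannot be lowered.
\end{theorem}

This quantity arises in representation growth. Let $\Sigma_n$ be a compact Riemann surface of genus $n$. Budur and Zordan \cite{BZ}, building on Aizenbud and Avni \cite{AA}, compared the space of representations $\pi_1(\Sigma_n)\to\Gamma$ with the character variety of $G$. Their Lemma 4.1 asserted that a $G(K)$-orbit contains boundedly many $\Gamma$-orbits, and they withdrew it in an erratum. The assertion is false in general, and the correct statement is the following.

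\begin{cor}\label{cor}
With $G$, $\Gamma$, $\varepsilon$, $C$ as above, let $x\colon\pi_1(\Sigma_n)\to\Gamma$ be a homomorphism whose image has open closure $H_x$. The $G(K)$-conjugates of $x$ with values in $\Gamma$ form at most $C[\Gamma:H_x]^{\beta(G)+\varepsilon}$ orbits under $\Gamma$. If $G$ is split and $n\ge[K:\bQ_p]\dim G$, then $\beta(G)$ cannot be lowered.
\end{cor}

The method also applies to the representation zeta function
\[
\zeta_H(s)=\sum_{\tau}(\dim\tau)^{-s},
\]
where $\tau$ runs over the continuous irreducible complex representations of $H$. Let $\alpha(G)$, the \emph{stable abscissa}, be the supremum of the abscissas of convergence of $\zeta_{\Gamma'}$ over all finite extensions $K'/K$ and all compact open subgroups $\Gamma'$ of $G(K')$. It is less than $2$, by Budur \cite{Bu} for $\SL_d$ and by Herbig, Schwarz and Seaton \cite{HSS} in general. We do not determine its value here. We show instead that it governs all open subgroups simultaneously.

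\begin{theorem}\label{thm3}
Let $G$ and $\Gamma$ be as in Theorem \ref{thm2}, let $s>\alpha(G)$ and let $\varepsilon>0$. There is a constant $C$ such that every open subgroup $H\le\Gamma$ satisfies
\[
\zeta_H(s)\le C\,[\Gamma:H]^{1+\varepsilon}.
\]
The exponent $1$ cannot be lowered.
\end{theorem}

Induction and restriction, as in \cite[Lemma 2.2]{LM}, give only the exponent $1+s$.

The new idea is to degenerate the Lie lattice of $H$ under the first congruence subgroup of $G(\bC[[t]])$. This group is pro-unipotent, so Borel's theorem provides a fixed lattice in the closure of every orbit. The limit has the same index, it is within a bounded distance of a principal congruence lattice, and the dimensions that we need to bound can only grow in the limit. Degeneration to a Borel-fixed point is a classical device, familiar from the theory of generic initial ideals. We pass from $\bC((t))$ to $\bQ_p$ by estimating high moments with resolution of singularities, following the method of Igusa \cite{I} and Denef \cite{De}.

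Throughout, semi-simple groups are connected and non-trivial, a $p$-adic field is a finite extension of $\bQ_p$, and lattices have full rank.

\section{Reduction to volume estimates}

Let $G$ be a semi-simple group of dimension $D$ over a $p$-adic field $K$, with Lie algebra $\fg$. Fix a basis $v_1,\dots,v_D$ of $\fg$. For $X\in\fg^*$, let $B_X$ be the skew-symmetric matrix $(X([v_i,v_j]))$. For a matrix $M$ over $K$, let $\|M\|$ be the maximum of $1$ and the absolute values of its entries. Let $\llbracket M\rrbracket$ be the maximum of $1$ and the absolute values of its minors of all sizes. For $A\in\GL_D(K)$ define
\[
I_1(A,\sigma)=\int_{G(K)}\|\Ad(g)^{-1}A\|^{-\sigma}\,dg,\qquad
I_2(A,\sigma)=\int_{\fg^*(K)}\llbracket A^{T}B_XA\rrbracket^{-\sigma}\,dX.
\]
Here $dg$ comes from an invariant volume form, and $dX$ gives the standard lattice volume $1$. Both integrals depend only on the lattice $\fh=A\cO_K^D$.

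The second integral computes zeta functions. Suppose that $[\fh,\fh]\subset p^2\fh$. The orbit method (\cite[Section 2]{J}, see also \cite[Section 2]{AKOV}) gives
\[
\zeta_{\exp\fh}(s)=\sum_{\chi\in\widehat{\fh}}[\fh:\operatorname{Rad}\chi]^{-1-s/2},
\qquad \operatorname{Rad}\chi=\{y\in\fh:\chi([y,\fh])=1\}.
\]
Identify $\widehat\fh$ with $\fg^*(K)/\fh^\perp$, where the dual lattice $\fh^\perp$ has volume $|\det A|^{-1}$. By the theory of elementary divisors, the index attached to $X$ is $\llbracket A^TB_XA\rrbracket$. Hence
\begin{equation}\label{orbit}
\zeta_{\exp\fh}(s)=|\det A|\cdot I_2(A,1+s/2).
\end{equation}

All the upper bounds of the introduction will follow from one estimate.

\begin{theorem}\label{tech}
Let $K=\bQ_p$ and $\varepsilon>0$. For each $\sigma$ in the range indicated, there is a constant $C$ such that, for all $A\in\GL_D(\bQ_p)$ with entries in $\bZ_p$,
\begin{align*}
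I_1(A,\sigma)&\le C\,|\det A|^{-\beta(G)-\varepsilon} &&\text{if }\sigma>\beta(G)D,\\
I_2(A,\sigma)&\le C\,|\det A|^{-2-\varepsilon} &&\text{if }\sigma>1+\alpha(G)/2.
\end{align*}
If the group, the basis and the volume form are defined over $\bQ$, the constant in the first inequality can be chosen independent of $p$.
\end{theorem}

To apply it, we replace subgroups by lattices.

\begin{lemma}\label{lie}
Let $K=\bQ_p$ and let $\Gamma$ be a compact open subgroup of $G(\bQ_p)$. There are a lattice $\fg_0\subset\fg$ and a constant $b$ with the following property. For every open $H\le\Gamma$ there is a lattice $\fh\subset\fg_0$ with $[\fh,\fh]\subset p^2\fh$ such that:
\begin{enumerate}
\item $\exp\fh$ is a subgroup of $H$ of index at most $b$;
\item $[\fg_0:\fh]\le b\,[\Gamma:H]$;
\item if $g^{-1}Hg\subset\Gamma$, then $\Ad(g)^{-1}\fh\subset\fg_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
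Let $\Gamma_0$ be an open normal uniform subgroup of $\Gamma$, of index $m$, and let $\fg_0=\log\Gamma_0$. The group $H\cap\Gamma_0$ has rank at most $D$. By \cite[Theorem 3.10]{DDMS} it has a powerful open subgroup $H'$ whose index is bounded in terms of $p$ and $D$. Since $H'$ is torsion-free, it is uniform \cite[Theorem 4.5]{DDMS}. So $\fh'=\log H'$ is a Lie lattice. The logarithm on $\Gamma_0$ preserves Haar measure, whence $[\fg_0:\fh']=[\Gamma_0:H']$.

Put $\fh=p^2m\fh'$. Then (1) and (2) hold. If $g^{-1}Hg\subset\Gamma$ and $y\in\fh'$, then $(g^{-1}\exp(y)g)^m\in\Gamma_0$. Taking logarithms gives $m\Ad(g)^{-1}y\in\fg_0$, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
Restriction of scalars to $\bQ_p$ does not change $\beta(G)$. It does not change $\alpha(G)$ either, since the abscissa of a product is the maximum of the abscissas of its factors. For the upper bounds we may therefore assume that $K=\bQ_p$.

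Take a basis of $\fg_0$, and write the lattice of Lemma \ref{lie} as $\fh=A\bZ_p^D$. Then $|\det A|^{-1}\le b[\Gamma:H]$. By part (3) of the lemma, the integrand of $I_1$ equals $1$ on every coset in $\Fix(H)$. Thus
\[
\operatorname{vol}(\Gamma)\cdot|\Fix(H)|\le I_1(A,\sigma).
\]
Every irreducible representation of $H$ lies over an irreducible representation $\tau$ of $\exp\fh$, and so has dimension at least $\dim\tau$. At most $b$ of them lie over a given $\tau$, by Frobenius reciprocity. Therefore
\[
\zeta_H(s)\le b\,\zeta_{\exp\fh}(s)=b\,|\det A|\cdot I_2(A,1+s/2).
\]
Theorem \ref{tech} now gives both upper bounds.

A change of variable in \eqref{orbit} shows that $\zeta_{\exp p^k\fh}(s)=p^{kD}\zeta_{\exp\fh}(s)$. So the exponent in Theorem \ref{thm3} is optimal.

Finally, let $G$ be split over a $p$-adic field $K$, with uniformizer $\varpi$ and residue field of order $q$. Write $\fg=\fg_1\oplus\fg'$, where $\fg_1$ is a simple ideal with $\beta(\fg_1)=\beta(G)$, and use Chevalley lattices in both summands. Choose a dominant cocharacter $\lambda$ of the corresponding factor at which the maximum defining $\beta(\fg_1)$ is attained. For a large fixed $r$, put
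\[
H_k=\exp\bigl(\varpi^{r+k\langle\theta,\lambda\rangle}\fg_1(\cO_K)\oplus\varpi^r\fg'(\cO_K)\bigr)\subset\Gamma .
\]
This uniform group is normalized by $G(\cO_K)$, and $\lambda(\varpi)^{-k}H_k\lambda(\varpi)^k\subset H_0\subset\Gamma$. So $H_k$ fixes every point of the $G(\cO_K)$-orbit of $\lambda(\varpi)^k\Gamma$. Up to factors bounded independently of $k$, this orbit has $q^{k\langle2\rho,\lambda\rangle}$ points, while $[\Gamma:H_k]$ is $q^{k\langle\theta,\lambda\rangle\dim\fg_1}$. The ratio of the exponents is $\beta(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The group $H_x$ is Zariski dense in $G$, so its centralizer is the finite centre of $G(K)$. The map $g\Gamma\mapsto g^{-1}xg$ therefore identifies the set of $\Gamma$-orbits with the quotient of $\Fix(H_x)$ by this centre. This gives the upper bound. The uniform groups $H_k$ are topologically generated by $[K:\bQ_p]\dim G$ elements, and $\pi_1(\Sigma_n)$ maps onto a free group of rank $n$. Under the hypothesis on $n$, each $H_k$ is thus of the form $H_x$.
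\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $R\subset M_d(\bZ_p)$ be an order. The maximal orders containing $R$ correspond to the homothety classes of $R$-stable lattices, and to the cosets $g\,\mathrm{PGL}_d(\bZ_p)$ with $g^{-1}Rg\subset M_d(\bZ_p)$. Apply Theorem \ref{tech} to $\mathrm{PGL}_d$, with a basis of $M_d(\bZ)/\bZ$ and the lattice $\fh=R/\bZ_p$. For the volume form dual to this basis, $\mathrm{PGL}_d(\bZ_p)$ has volume at least $1/4$. The number of such cosets is therefore at most
\begin{equation}\label{orders}
C_1\,[M_d(\bZ_p):R]^{\beta_d+\varepsilon},
\end{equation}
with $C_1$ independent of $p$. There is just one coset if $R=M_d(\bZ_p)$. The global count is the product of the local counts, and $\prod_{p\mid N}C_1=O(N^\varepsilon)$. As $\varepsilon$ is arbitrary, (2) follows.

Let $\Delta\le\SL_d(\bZ)$ have index $N$. Let $H_p$ be its closure in $\SL_d(\bZ_p)$, of index $N_p$. By strong approximation, $\prod_pN_p\le N$. The $\bZ_p$-span $R$ of $H_p$ is an order with the same stable lattices as $H_p$, and it contains $\bZ_p^\times H_p$. This group has index at most $d^2N_p$ in $\GL_d(\bZ_p)$, and $\GL_d(\bZ_p)$ has measure at least $1/4$ in $M_d(\bZ_p)$. Hence
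\[
[M_d(\bZ_p):R]\le4d^2N_p.
\]
By \eqref{orders}, the prime $p$ contributes a factor of at most $C_2N_p^{\beta_d+\varepsilon}$, and it contributes $1$ if $N_p=1$. If $N_p>1$ then $N_p\ge p$, because $\SL_d(\bZ_p)$ is generated by pro-$p$ subgroups. So $C_2\le N_p^\varepsilon$ for all such primes outside a fixed finite set. This proves (1).

For optimality, take the principal congruence subgroup of prime level $p$, or the order $\bZ+pM_d(\bZ)$. Each has index at most $p^{d^2-1}$. Each stabilizes all lattices between $p\bZ^d$ and $\bZ^d$ of index $p^{\lfloor d/2\rfloor}$ in $\bZ^d$. There are at least $p^{\lfloor d^2/4\rfloor}$ of these, and no two are homothetic.
\end{proof}

\section{Proof of Theorem \ref{tech}}

We first recall how resolution of singularities decides the convergence of a $p$-adic integral. Let $W$ be a smooth geometrically connected variety over a field $k$ of characteristic zero, and let $\omega$ be a nowhere vanishing top form on $W$. Let $f_1,\dots,f_r$ be finite families of regular functions on $W$, each without a common zero. Write $|f_i|$ for the maximum of the absolute values in a family, and put $\varphi=\prod|f_i|^{u_i}$ with real $u_i$. For a prime divisor $E$ on a smooth variety birational to $W_{\bar k}$, set
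\[
w(E)=1+\ord_E\omega+\sum_iu_i\min_{f\in f_i}\ord_Ef .
\]
We call $(\varphi,\omega)$ \emph{integrable} if $w(E)>0$ for every $E$. This property depends only on the data over $\bar k$.

\begin{lemma}\label{res}\leavevmode
\begin{enumerate}
\item If $k$ is a $p$-adic field, then $(\varphi,\omega)$ is integrable if and only if $\int_{W(K)}\varphi|\omega|$ is finite for every finite extension $K/k$.
\item If $k=\bQ$ and $(\varphi,\omega)$ is integrable, then its integrals over $W(\bQ_p)$ and $W(\bF_p((t)))$ are bounded independently of $p$, for $p$ large.
\end{enumerate}
\end{lemma}

\begin{proof}
This is standard, see \cite{I,De}. By Hironaka's theorem, $W$ has a smooth compactification whose boundary $\bigcup E_l$ has simple normal crossings, and on which every $f_i$ generates an invertible fractional ideal. Integrability can be tested on the $E_l$ alone \cite[Section 2.3]{KM}.

In local coordinates the integrand is a unit times $\prod|y_l|^{w(E_l)-1}$. Over a large enough $K$, each $E_l$ has a rational point lying on no other component. This gives (1).

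For $p$ of good reduction, a residue disc meeting exactly the $E_l$ with $l\in S$ contributes
\[
p^{-\dim W}\prod_{l\in S}\frac{p-1}{p^{w(E_l)}-1},
\]
over either field. There are $O(p^{\dim W-|S|})$ such discs. This gives (2).
\end{proof}

We treat $I_1$ and $I_2$ together, with the following notation.
\[
\begin{array}{c|c|c|c|c}
 & Z & f(A,z) & a & \sigma_0\\ \hline
I_1 & G & 1\text{ and the entries of }\Ad(z)^{-1}A & \beta(G) & \beta(G)D\\
I_2 & \fg^* & 1\text{ and the minors of }A^TB_zA & 2 & 1+\alpha(G)/2
\end{array}
\]
In both cases the integral is $I(A)=\int_Z|f(A,z)|^{-\sigma}dz$, and we must show that $I(A)\le C|\det A|^{-a-\varepsilon}$ for $\sigma>\sigma_0$.

The geometric input concerns $F=\bC((t))$, its ring of integers $\cO=\bC[[t]]$, and the split form of $G$ over $\bQ$. For a lattice $\fh=A\cO^D$ in $\fg(F)$ and an integer $e\ge0$, put
\[
c(\fh)=\ord_t\det A,\qquad
Z(\fh,e)=\{z\in Z(F): \text{all members of } f(A,z)\text{ lie in }t^{-e}\cO\}.
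\]
The set $Z(\fh,e)$ is bounded, since $\Ad$ is a finite morphism and $\fg$ is perfect. If $Z=G$, its dimension means that of its image in the affine Grassmannian $G(F)/G(\cO)$. If $Z=\fg^*$, its dimension means that of its image in $\fg^*(F)/t^n\fg^*(\cO)$ minus $nD$, for any large $n$. In the next section we prove:

\begin{prop}\label{dim}
For every lattice $\fh$ and every $e\ge0$,
\[
\dim Z(\fh,e)\le a\,c(\fh)+\sigma_0e+aD^2.
\]
\end{prop}

A bound on dimensions does not by itself bound the number of points over a fixed residue field, because the number of components is not controlled. We get around this by passing to moments. For $j\ge1$, let $W_j=\GL_D\times Z^j$, let $\omega$ be the product of the invariant volume forms, and put
\[
\varphi_j(A,z_1,\dots,z_j)=\|A\|^{-D^2-1}\,|\det A|^{ja+D}\prod_{i=1}^j|f(A,z_i)|^{-\sigma}.
\]

\begin{lemma}\label{moment}
If $\sigma>\sigma_0$, then $(\varphi_j,\omega)$ is integrable for every $j$.
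\end{lemma}

\begin{proof}
Regard $A$ as an element of $\GL(\fg)$. The linear spans of the families in $\varphi_j$ then do not depend on the basis. As integrability is geometric, we may assume that $G$ is split over $\bQ$.

Let $E$ be a boundary component of a compactification of $W_j$ as in the proof of Lemma \ref{res}. Let $\nu\ge0$ be the largest order of a pole along $E$ of an entry of $A$. Let $e_i\ge0$ be the largest order of a pole of a member of $f(A,z_i)$. Put $c=\ord_E\det A$ and $\ell=1+\ord_E\omega$. Note that $c+D\nu\ge0$. We claim that
\begin{equation}\label{claim}
-\ell\le(D-1)(c+D\nu)+jac+\sigma_0\sum_ie_i .
\end{equation}

Fix $m\ge1$. Let $\Omega_m\subset W_j(\bF_p((t)))$ be the set defined by
\[
\|A\|\le p^{m\nu},\qquad |\det A|=p^{-mc},\qquad |f(A,z_i)|\le p^{me_i}\quad(1\le i\le j).
\]
Let $p$ tend to infinity through the primes that split completely in a field of definition of $E$. Consider the points that reduce to a point of $E$ lying on no other boundary component, and at which a local equation of $E$ has order $m$. They belong to $\Omega_m$. By the Lang--Weil estimate, their volume is $(1+o(1))p^{-m\ell}$.

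On the other hand, the volume of $\Omega_m$ is computed by counting the $\bF_p$-points of a scheme of finite type, independent of $p$. This scheme parametrizes a lattice $\fh$ of colength $m(c+D\nu)$ in $t^{-m\nu}\cO^D$, together with a point of the finite-dimensional image of $Z(\fh,me_i)$ for each $i$. Over $\bC$, these lattices form a variety of dimension $(D-1)m(c+D\nu)$. Proposition \ref{dim} bounds the dimensions of the fibres. Hence $\operatorname{vol}\Omega_m=O_m(p^{\delta})$, where
\[
\delta=m\Bigl((D-1)(c+D\nu)+jac+\sigma_0\sum_ie_i\Bigr)+jaD^2.
\]
It follows that $-m\ell\le\delta$. Dividing by $m$ and letting $m\to\infty$ proves \eqref{claim}.

By \eqref{claim},
\begin{align*}
w(E)&=\ell+(D^2+1)\nu+(ja+D)c+\sigma\sum_ie_i\\
&\ge(c+D\nu)+\nu+(\sigma-\sigma_0)\sum_ie_i .
\end{align*}
This is positive unless $\nu=c=e_1=\dots=e_j=0$. In that case $A$ is regular and invertible at the generic point of $E$, and the matrices $\Ad(z_i)^{-1}$, respectively $B_{z_i}$, are regular there. The morphisms $z\mapsto\Ad(z)^{-1}$ and $z\mapsto B_z$ to the space of matrices are finite, so every $z_i$ is regular there too. Then the generic point of $E$ lies in $W_j$, which is impossible for a boundary component.
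\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
Choose $j\ge D/\varepsilon$. By Lemmas \ref{res} and \ref{moment}, the integral
\[
J_p=\int_{W_j(\bQ_p)}\varphi_j|\omega|=\int_{\GL_D(\bQ_p)}\|A\|^{-D^2-1}|\det A|^{ja+D}I(A)^j\,dA
\]
is finite. If the data are defined over $\bQ$, it is bounded independently of $p$. The last integrand is constant on each coset $A\,\GL_D(\bZ_p)$, and such a coset has volume at least $1/4$. If $A$ is integral, then $\|A\|=1$, and so
\[
I(A)\le(4J_p)^{1/j}\,|\det A|^{-a-D/j}\le(4J_p)^{1/j}\,|\det A|^{-a-\varepsilon}.\qedhere
\]
\end{proof}

\section{Degeneration to a congruence lattice}

It remains to prove Proposition \ref{dim}. We work over $\bC$. Write $\fg=\bigoplus\fg_i$ as a sum of simple ideals, of dimensions $D_i$. Let $U$ be the kernel of $G(\cO)\to G(\bC)$. It acts on lattices and on $Z(F)$, and we have $Z(u\fh,e)=uZ(\fh,e)$. Both $c(\fh)$ and $\dim Z(\fh,e)$ are constant on $U$-orbits.

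\begin{lemma}\label{fixed}
For every lattice $\fh$ there is a $U$-stable lattice $\fh_0$ with $c(\fh_0)=c(\fh)$ and
\[
\dim Z(\fh,e)\le\dim Z(\fh_0,e)\quad\text{for all }e\ge0.
\]
\end{lemma}

\begin{proof}
Choose $n$ with $t^n\fg(\cO)\subset\fh\subset t^{-n}\fg(\cO)$. The lattices $\fh'$ between these two bounds with $c(\fh')=c(\fh)$ form a projective variety. Let $Y$ be the closure of the orbit $U\fh$ in it. The group $U$ acts on $Y$ through a connected unipotent algebraic group, so it has a fixed point $\fh_0\in Y$ by Borel's theorem \cite[Theorem 10.4]{Bo}. It suffices to show that $\fh'\mapsto\dim Z(\fh',e)$ is upper semicontinuous on $Y$.

Zariski locally on $Y$, the lattice $\fh'$ has a basis depending algebraically on the point. The condition $z\in Z(\fh',e)$ says that certain coefficients of Laurent series vanish, so it is closed in the pair $(\fh',z)$.

If $Z=G$, all the sets $Z(\fh',e)/G(\cO)$ lie in the projective variety $Z(t^n\fg(\cO),e)/G(\cO)$. They are therefore the fibres of a proper morphism to $Y$.

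If $Z=\fg^*$, all the sets $Z(\fh',e)$ lie in $t^{-e-2n}\fg^*(\cO)$. They are stable under translation by $t^{2n}\fg^*(\cO)$ and under multiplication by $\bC^\times$. Their images form a closed family of cones in a fixed vector space, and the projectivization of this family is proper over $Y$.

In both cases, semicontinuity of fibre dimension finishes the proof.
\end{proof}

\begin{lemma}\label{ball}
Every $U$-stable lattice $\fh_0$ contains a lattice $\fh_1=\bigoplus t^{n_i}\fg_i(\cO)$ with
\[
\sum_in_iD_i\le c(\fh_0)+D^2.
\]
\end{lemma}

\begin{proof}
Let $m_i$ be the largest integer such that the projection of $\fh_0$ to $\fg_i(F)$ lies in $t^{m_i}\fg_i(\cO)$. Then $\fh_0\subset\bigoplus t^{m_i}\fg_i(\cO)$, so $\sum m_iD_i\le c(\fh_0)$.

Fix $i$, and let $V_r\subset\fg_i$ be the space of coefficients of $t^r$ in the elements of $\fh_0\cap t^r\fg_i(\cO)$. Since $\fh_0$ is $U$-stable, it is stable under the Lie algebra $t\fg(\cO)$. It is also stable under multiplication by $t$. Hence
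\[
V_r+[\fg_i,V_r]\subset V_{r+1}.
\]
Some $v\in\fh_0$ has $i$-th component of order exactly $m_i$. Bracketing $v$ with $t\fg_i$ shows that $V_{m_i+1}\ne0$. As $\fg_i$ is simple, the spaces $V_r$ increase strictly from there on until they reach $\fg_i$. Thus $V_{m_i+D}=\fg_i$, and Nakayama's lemma gives $t^{m_i+D}\fg_i(\cO)\subset\fh_0$. Take $n_i=m_i+D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dim}]
Take $\fh_0$ and $\fh_1$ from the two lemmas. Since $\fh_1\subset\fh_0$, we have $Z(\fh_0,e)\subset Z(\fh_1,e)$. So it is enough to show that
\[
\dim Z(\fh_1,e)\le a\sum_in_iD_i+\sigma_0e .
\]

Suppose that $Z=G$. By the Cartan decomposition, $Z(\fh_1,e)$ is the union of the double cosets $G(\cO)t^\lambda G(\cO)$, with $\lambda$ dominant, for which $\langle\theta_i,\lambda\rangle\le n_i+e$ for all $i$. Here $\theta_i$ is the highest root of $\fg_i$. The image of such a double coset in the affine Grassmannian has dimension
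\[
\langle2\rho,\lambda\rangle\le\beta(G)\sum_iD_i\langle\theta_i,\lambda\rangle\le\beta(G)\sum_in_iD_i+\beta(G)De,
\]
as required.

Suppose that $Z=\fg^*$. Multiplying the $i$-th component by $t^{2n_i}$ maps $Z(\fh_1,e)$ onto $Z(\fg(\cO),e)$. Therefore
\[
\dim Z(\fh_1,e)=2\sum_in_iD_i+\dim Z(\fg(\cO),e).
\]
Let $\sigma>\sigma_0=1+\alpha(G)/2$. By \eqref{orbit} and the definition of $\alpha(G)$, the integral of $\llbracket B_X\rrbracket^{-\sigma}$ over $\fg^*(K)$ is finite for every finite extension $K$ of the $p$-adic ground field. By Lemma \ref{res}(1), this function is integrable in the geometric sense, and so the same holds for the split form over $\bQ$. By Lemma \ref{res}(2), its integral over $\fg^*(\bF_p((t)))$ stays bounded as $p\to\infty$. The set where $\llbracket B_X\rrbracket\le p^e$ thus has volume $O(p^{\sigma e})$. The Lang--Weil estimate now gives $\dim Z(\fg(\cO),e)\le\sigma e$. Letting $\sigma$ decrease to $\sigma_0$ completes the proof.
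\end{proof}

\end{document}
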